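\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\MF}{\mathcal{M}_F}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A short proof of the backbone decomposition for spatially dependent superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A supercritical branching population can be rebuilt from the tree of its infinite lines of descent, the \emph{backbone}, by attaching to that tree families which are bound to die out. Kyprianou, P\'erez and Ren \cite{KPR} established such a decomposition for superdiffusions with a general, spatially dependent branching mechanism. They worked first on bounded domains and then passed to a limit.

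We give a direct proof. The successive generations of the dressed backbone turn out to perform a classical iteration scheme for the log-Laplace equation of the superprocess. The convergence of this scheme identifies all finite-dimensional distributions at once, on the whole domain. The local decomposition becomes a special case.
\end{abstract}

\section{Superprocesses and their backbones}

Let $E\subseteq\mathbb{R}^d$ be open. By a \emph{diffusion} in $E$ we mean a Borel right process whose paths are continuous up to a lifetime $\zeta$, at which they are sent to a cemetery $\dagger$. Fix a diffusion $\xi$, with laws $\Pi_x$ and semi-group $\cP$. The uniformly elliptic diffusions of \cite{KPR}, killed on leaving $E$, are examples. Functions on $E$ are Borel and are given the value $0$ at $\dagger$. We write $\bp(E)$ for the bounded non-negative ones, $\MF(E)$ for the finite measures on $E$, and $\la f,\mu\ra=\int f\,\dd\mu$.

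The branching mechanism is
\begin{equation}\label{psi}
\psi(x,\lambda)=-\alpha(x)\lambda+\beta(x)\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,\pi(x,\dd y),
\end{equation}
where $\beta\ge0$ and the functions $\alpha$, $\beta$ and $\int(y\wedge y^2)\pi(\cdot,\dd y)$ are bounded. We usually drop the spatial variable, and write $\psi'$ for the derivative in $\lambda$. Thus $\psi$ is convex, $\psi(0)=0$, $\psi'\geq-\alpha$, and $\psi'$ is bounded on $E\times[0,\lambda]$ for each $\lambda<\infty$.

The $(\cP,\psi)$-superprocess $(X,\PP_\mu)$ is the right process in $\MF(E)$ with
\begin{equation}\label{laplace}
\EE_\mu\big(e^{-\la f,X_t\ra}\big)=e^{-\la V_tf,\mu\ra},\qquad f\in\bp(E),
\end{equation}
where $V_tf$ is the unique non-negative solution, bounded on bounded time intervals, of
\begin{equation}\label{mild}
V_tf=\cP_tf-\int_0^t\cP_s[\psi(V_{t-s}f)]\,\dd s .
\end{equation}
See \cite{Fitz} or \cite[Theorem 5.12]{Li}. Monotone limits extend $V_t$ and \eqref{laplace} to all $f\ge0$.

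Let $\cE=\{X_t=0\text{ for some }t\}$ be the event of extinction. The setting of \cite{KPR} is the following.

\medskip
\noindent{\bf (A):} The function $w(x)=-\log\PP_{\delta_x}(\cE)$ is locally bounded away from $0$ and $\infty$.
\medskip

The backbone is a branching particle system built from $w$, and its initial state is Poisson with intensity $w\mu$. The decomposition says that $X$ is recovered by letting superprocesses with the branching mechanism
\[
\psi^*(\lambda)=\psi(w+\lambda)-\psi(w)
\]
immigrate along the backbone, and adding one more such process issued from $\mu$.

Section \ref{history} compares our argument with earlier ones, and Section \ref{prelim} introduces the ingredients. The decomposition is stated in Section \ref{statement}, for a wider class of functions $w$, and is proved in Section \ref{proof}. Section \ref{final} specialises it to the global and local theorems of \cite{KPR}.

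\section{A short account of earlier proofs}\label{history}

For quadratic branching, the decomposition goes back to Evans and O'Connell \cite{EO} and to Engl\"ander and Pinsky \cite{EP}, who worked with semi-groups. Pathwise versions were given by Salisbury and Verzani \cite{SV} for conditioned super-Brownian motion, by Duquesne and Winkel \cite{DW} without spatial motion, and by Berestycki et al.\ \cite{BKM} for general mechanisms that do not depend on space.

The proof in \cite{KPR} starts on a bounded subdomain, where $w$ is bounded. It derives an integral equation for the dressed backbone and proves uniqueness for it. It then shows that the backbone is conditionally Poisson, and combines this with the Markov property of the pair (mass, backbone). Finally it lets the subdomain grow, using the consistency of exit measures and a comparison principle. Eckhoff et al.\ \cite{EKW} observed that any positive, locally bounded $w$ with $V_tw=w$ can be used. Chen et al.\ \cite{CRY} carried the same method over to symmetric Hunt motions when $w$ is bounded.

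Two other methods are available. Fekete et al.\ \cite{FFK} use coupled stochastic equations, assuming that $w$ is bounded and lies in the domain of the generator. Foucart and H\'enard \cite{FH} use an intertwining of generators, in the absence of spatial motion.

From \cite{EO,BKM,KPR} we keep the conditioning on the first branching, the use of Campbell's formula, and the algebra relating the branching rates to $\psi$. That algebra also appears in \cite{FH}. Lemma \ref{FK} is a form of a standard Feynman--Kac manipulation; cf.\ \cite{Dyn,EKW}. Building the functional of a branching process one generation at a time is classical \cite{INW}, and the iteration we meet is the monotone scheme of Sattinger \cite{Sat}. Backbones attached to a supersolution $w$ occur in \cite{DW} and in Fleischmann and Swart \cite{FS}.

The simplification has two sources. First, we compare each finite number of generations directly with the known solution of \eqref{mild}. The error is controlled by the chance that a Poisson clock rings many times along one path of $\xi$. This needs no global bound on $w$, so localisation, the comparison principle and the uniqueness argument all disappear. Second, the same computation handles several observation times, so the Markov property of the pair is never needed.

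\section{Preliminaries}\label{prelim}

\subsection{Adding a potential}

Let $\Pi_{r,x}$ be the law of $\xi$ started from $x$ at time $r$. For a function $K_s(x)$ of time and space, put
\[
e_K(r,s)=\exp\Big\{-\int_r^sK_v(\xi_v)\,\dd v\Big\}.
\]

\begin{lemma}\label{FK}
Fix $t>0$ and $g\in\bp(E)$. Suppose that $\Pi_{r,x}\int_r^t|H_s(\xi_s)|\dd s$ is bounded on $[0,t]\times E$, and let
\begin{equation}\label{y}
y_r(x)=\Pi_{r,x}\Big[g(\xi_t)+\int_r^tH_s(\xi_s)\,\dd s\Big].
\end{equation}
If $K$ is bounded below and locally bounded on $[0,t]\times E$, then
\[
y_r(x)=\Pi_{r,x}\Big[e_K(r,t)g(\xi_t)+\int_r^te_K(r,s)(H_s+K_sy_s)(\xi_s)\,\dd s\Big],
\]
and the integrals converge absolutely.
\end{lemma}

\begin{proof}
Let $R$ be an adapted process on $[r,t]\cap[r,\zeta)$, locally absolutely continuous, with $R_r=0$ and total variation bounded by a constant. The Markov property at time $s$ and Fubini's theorem give
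\begin{equation}\label{fubini}
\Pi_{r,x}\int_r^ty_s(\xi_s)\,\dd R_s=\Pi_{r,x}\Big[R_t\,g(\xi_t)+\int_r^tR_sH_s(\xi_s)\,\dd s\Big].
\end{equation}
Take $R_s=1-e_K(r,s)$. For $s<\zeta$ the path on $[r,s]$ has compact range in $E$, so $\dd R_s=K_s(\xi_s)e_K(r,s)\dd s$. The variation of $R$ is bounded because $K$ is bounded below. Now subtract \eqref{fubini} from \eqref{y}.
\end{proof}

\subsection{The backbone}

Until the end of Section \ref{proof}, $w$ is any function with the following property.

\medskip
\noindent{\bf (B):} The function $w:E\to(0,\infty)$ is locally bounded, and there is a diffusion $(\xi,\Pi^w_x)$ in $E$ such that, for all $t\geq 0$ and all non-negative functionals $Y$ of $(\xi_s:s\le t)$,
\begin{equation}\label{cm}
w(x)\,\Pi^w_x[Y;\,t<\zeta]=\Pi_x\big[Y\,w(\xi_t)\,e_{\psi(w)/w}(0,t)\big].
\end{equation}

Formula \eqref{cm} is the definition of the backbone motion in \cite{KPR}. We check in Lemma \ref{AB} that (A) implies (B).

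For $n\ge2$ define the measures
\[
\Lambda_n(x,\dd y)=\frac1{w(x)}\Big\{\beta(x)w(x)^2\mathbf 1_{\{n=2\}}\delta_0(\dd y)+\frac{(w(x)y)^n}{n!}e^{-w(x)y}\pi(x,\dd y)\Big\}.
\]
It follows from \eqref{psi} that, for $m\ge0$ and $b\le m$,
\begin{equation}\label{taylor}
\psi(m-b)-\psi(m)+b\psi'(m)=\beta b^2+\int_{(0,\infty)}(e^{by}-1-by)e^{-my}\pi(\dd y).
\end{equation}
Take $m=w+a$ and $b=wz$, where $a\ge0$ and $z\in[0,1]$, and expand the exponential. This gives
\begin{equation}\label{gen}
w\sum_{n\ge2}z^n\int e^{-ay}\Lambda_n(\dd y)=\psi(w+a-wz)-\psi(w+a)+wz\,\psi'(w+a).
\end{equation}
In particular, the masses of the $\Lambda_n$ add up to
\[
q=\psi'(w)-\psi(w)/w .
\]
We may therefore write $\Lambda_n=q\,p_n\,\eta_n$, where $(p_n(x))_{n\geq2}$ and $\eta_n(x,\cdot)$ are probability distributions. These are the quantities $q$, $p_n$ and $\eta_n$ of \cite{KPR}.

The \emph{backbone} $Z$ is constructed generation by generation. Particles move independently according to $\Pi^w$. A particle at $x$ branches at rate $q(x)$, and is then replaced by $n$ children with probability $p_n(x)$. A particle which reaches its lifetime before branching has no children. We write $Z_t$ for the counting measure of the particles alive at time $t$, and do not assume that it is finite.

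\subsection{The immigrating superprocess}

By \eqref{taylor} with $m=w$ and $b=-\lambda$, we have $\psi^*(\lambda)=\kappa\lambda+\hat\psi(\lambda)$. Here $\kappa=\psi'(w)+\alpha$ is non-negative and locally bounded, and $\hat\psi$ is the mechanism \eqref{psi} with $e^{-wy}\pi(\dd y)$ in place of $\pi(\dd y)$. Since $\kappa$ may be unbounded, we record the following.

\begin{lemma}\label{star}
For $f\in\bp(E)$, equation \eqref{mild} with $\psi^*$ in place of $\psi$ has a unique non-negative solution $V^*_tf$ that is bounded on bounded time intervals. On such intervals $\int_0^t\cP_s|\psi^*(V^*_{t-s}f)|\,\dd s$ is bounded too. There is a superprocess $(X,\PP^*_\mu)$ satisfying \eqref{laplace} with $V^*$ in place of $V$.
\end{lemma}

\begin{proof}
Let $\hat\cP$ be the semi-group of $\xi$ killed at rate $\kappa$. Let $\PP^*_\mu$ be the law of the $(\hat\cP,\hat\psi)$-superprocess and $a_t=V^*_tf$ its exponent, so that
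\begin{equation}\label{hat}
a_t=\hat\cP_tf-\int_0^t\hat\cP_s[\hat\psi(a_{t-s})]\,\dd s.
\end{equation}
On $\{t<\zeta\}$ we have $\int_0^t\kappa(\xi_s)e_\kappa(s,t)\dd s=1-e_\kappa(0,t)$. Hence $\int_0^t\cP_s\kappa\hat\cP_{t-s}\,\dd s=\cP_t-\hat\cP_t$. Applying this to the bounded functions $f$ and $\hat\psi(a)$ in \eqref{hat} gives
\[
\int_0^t\cP_s[\kappa a_{t-s}]\,\dd s=(\cP_t-\hat\cP_t)f-\int_0^t(\cP_s-\hat\cP_s)[\hat\psi(a_{t-s})]\,\dd s .
\]
Adding this to \eqref{hat} yields the equation for $\psi^*$. For any solution in the stated class, the integral bound follows from the equation and from $\psi^*(\lambda)\ge-\alpha\lambda$. Lemma \ref{FK} with $K=\kappa$ then turns the equation back into \eqref{hat}, which has only one solution.
\end{proof}

We call $(X,\PP^*_\mu)$ the $(\cP,\psi^*)$-superprocess. Its relation to conditioning on $\cE$ is discussed in Section \ref{final}.

The statement of the decomposition also involves the Dynkin--Kuznetsov excursion measures $\NN^*_x$ of this process \cite{DK}, at the points where $\beta(x)>0$. They are $\sigma$-finite measures on measure-valued paths such that
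\begin{equation}\label{N}
\NN^*_x(1-e^{-\Phi})=-\log\EE^*_{\delta_x}(e^{-\Phi})
\end{equation}
for every finite sum $\Phi=\sum_i\la f_i,X_{s_i}\ra$ with $f_i\in\bp(E)$ and $s_i>0$. As in \cite{KPR}, they are part of the data of the theorem; for their existence see also \cite[Section 2.3 and Appendix A.1]{CRY}. We use only \eqref{N}.

\section{Backbone decomposition}\label{statement}

\begin{definition}\label{dress}
Let $\mu\in\MF(E)$, and start $Z$ from a Poisson random measure with intensity $w(x)\mu(\dd x)$. Given $Z$, measure-valued paths immigrate independently in three ways.
\begin{itemize}
\item[i)] ({\bf Continuum immigration}) Along each particle, while it is at $x$, paths arrive as a Poisson point process with rate $\dd r\times2\beta(x)\,\dd\NN^*_x$.
\item[ii)] ({\bf Discontinuous immigration}) Paths arrive in the same way with rate $\dd r\times\int_{(0,\infty)}ye^{-w(x)y}\pi(x,\dd y)\,\dd\PP^*_{y\delta_x}$.
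\item[iii)] ({\bf Branch point immigration}) When a particle at $x$ branches into $n$ children, one path with law $\int\eta_n(x,\dd y)\,\PP^*_{y\delta_x}$ arrives.
\end{itemize}
Let $X^*$ be an independent process with law $\PP^*_\mu$, and put
\[
\Delta_t=X^*_t+\sum_{(r,\omega):\,r\le t}\omega_{t-r},
\]
where the sum runs over the immigrants $\omega$ and their arrival times $r$. We write $\mathbf P_\mu$ for the law of the whole construction.
\end{definition}

As in \cite{KPR}, equality in law of processes refers to finite-dimensional distributions.

\begin{theorem}\label{main}
Assume {\rm(B)} and let $\mu\in\MF(E)$. Then $(\Delta,\mathbf P_\mu)$ is a Markov process, equal in law to $(X,\PP_\mu)$. Moreover, for each $t\ge0$, conditionally on $(\Delta_s:s\le t)$, the measure $Z_t$ is Poisson with intensity $w(x)\Delta_t(\dd x)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

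Fix times $0=t_0<t_1<\dots<t_k=t$ and functions $f_1,\dots,f_k,h\in\bp(E)$, where $h$ has compact support. Then $g=w(1-e^{-h})$ belongs to $\bp(E)$. A path $\omega$ which arrives at time $r\le t$ is given the \emph{score}
\[
\Phi_r(\omega)=\sum_{i:\,t_i>r}\la f_i,\omega_{t_i-r}\ra .
\]
Define
\[
a_r(x)=-\log\EE^*_{\delta_x}\big(e^{-\Phi_r(X)}\big),\qquad
u_r(x)=-\log\EE_{\delta_x}\big(e^{-\Phi_r(X)-\la g,X_{t-r}\ra}\big),
\]
and put $c=u-a$. We shall show that $c$ is what the dressed backbone contributes to the Laplace exponent. To this end, let
\[
K_s=\psi'(w+a_s),\qquad \Theta_s(\lambda)=K_s\lambda+\psi^*(a_s)-\psi(a_s+\lambda),
\]
and consider the map
\[
(Ty)_r(x)=\Pi_{r,x}\Big[e_K(r,t)g(\xi_t)+\int_r^te_K(r,s)\,\Theta_s(y_s)(\xi_s)\,\dd s\Big].
\]
The three lemmas below say that $c$ is a fixed point of $T$, that each generation of the backbone applies $T$ once, and that the iterates converge to $c$.

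\begin{lemma}\label{fixed}
The function $c$ satisfies \eqref{y} with $H=\psi^*(a)-\psi(u)$, and $c=Tc$.
\end{lemma}

\begin{proof}
We have $a_t=0$ and $u_t=g$. For $t_{i-1}\le r<t_i$, the Markov property gives
\[
a_r=V^*_{t_i-r}(f_i+a_{t_i}),\qquad u_r=V_{t_i-r}(f_i+u_{t_i}).
\]
So $a$ and $u$ are bounded, and by Lemma \ref{star}, $H$ is integrable as required in Lemma \ref{FK}. When we subtract the two equations \eqref{mild}, $f_i$ cancels:
\[
c_r(x)=\Pi_{r,x}\Big[c_{t_i}(\xi_{t_i})+\int_r^{t_i}H_s(\xi_s)\,\dd s\Big].
\]
Backward induction on $i$ gives \eqref{y}. The potential $K$ is bounded below and locally bounded, and $H+Kc=\Theta(c)$. Hence $c=Tc$ by Lemma \ref{FK}.
\end{proof}

Now grow a dressed backbone from one particle at $x$ at time $r$, and write $\mathbf E_{r,x}$ for expectation. Let $S$ be the sum of the scores of the immigrants that arrive by time $t$, plus $\la h,Z_t\ra$. Let $S^{(j)}$ be the part of $S$ due to the first $j$ generations, where a branch point immigrant is credited to the parent. Every particle belongs to some finite generation, so $0=S^{(0)}\le S^{(j)}\uparrow S$. Put
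\[
c^{(j)}_r(x)=w(x)\,\mathbf E_{r,x}\big(1-e^{-S^{(j)}}\big)\in[0,w(x)].
\]

\begin{lemma}\label{step}
We have $c^{(0)}=0$ and $c^{(j+1)}=Tc^{(j)}$ for $j\geq0$.
\end{lemma}

\begin{proof}
Run the motion of the first particle up to its lifetime and condition on it. By Campbell's formula and \eqref{N}, the immigrants of types i) and ii) which arrive along it during $(r,s)$ contribute the factor $e_\phi(r,s)$ to the mean of $e^{-S^{(j+1)}}$, where
\[
\phi=2\beta a+\int_{(0,\infty)}(1-e^{-ay})\,ye^{-wy}\pi(\dd y)=K-\psi'(w).
\]
The particle branches at time $s$ with density $q(\xi_s)e_q(r,s)$. In that case its children and the branch point immigrant contribute the factor $(G_s/q)(\xi_s)$, where
\[
G=\sum_{n\ge2}\big(1-c^{(j)}/w\big)^n\int e^{-ay}\Lambda_n(\dd y)\le q.
\]
Therefore
\[
1-\frac{c^{(j+1)}_r(x)}{w(x)}=\Pi^w_{r,x}\Big[e_{q+\phi}(r,t)e^{-h(\xi_t)}+\int_r^te_{q+\phi}(r,s)G_s(\xi_s)\,\dd s\Big].
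\]
The first term includes the case of death before time $t$, because $h$, $q$ and $\phi$ vanish at $\dagger$. Subtracting from the identity $1=e_{q+\phi}(r,t)+\int_r^te_{q+\phi}(r,s)(q+\phi_s)(\xi_s)\dd s$, we obtain
\[
\frac{c^{(j+1)}_r(x)}{w(x)}=\Pi^w_{r,x}\Big[e_{q+\phi}(r,t)\big(1-e^{-h(\xi_t)}\big)+\int_r^te_{q+\phi}(r,s)(q+\phi_s-G_s)(\xi_s)\,\dd s\Big].
\]
The terms on the right are non-negative and vanish from time $\zeta$ on, so \eqref{cm} applies. The new potential is $q+\phi+\psi(w)/w=K$. Finally, \eqref{gen} with $wz=w-c^{(j)}$ gives
\begin{align*}
w(q+\phi-G)&=wK-\psi(w)-\big\{\psi(a+c^{(j)})-\psi(w+a)+(w-c^{(j)})K\big\}\\
&=\Theta(c^{(j)}).
\end{align*}
Thus $c^{(j+1)}=Tc^{(j)}$.
\end{proof}

\begin{lemma}\label{conv}
For every $x\in E$, we have $c^{(j)}_0(x)\to c_0(x)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $C_0$ bound $|\psi'|$ on $E\times[0,\sup u]$, and put $C=3C_0$. Note that $K\ge-C_0$. If $\lambda$ lies between $c$ and $c^{(j)}$, then $0\le a+\lambda\le u\vee(w+a)$, and so $-C_0\le\psi'(a+\lambda)\le C_0\vee K$. It follows that
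\[
|\Theta'(\lambda)|=|K-\psi'(a+\lambda)|\le K+C.
\]
By Lemmas \ref{fixed} and \ref{step},
\[
|c_r-c_r^{(j+1)}|(x)\le\Pi_{r,x}\int_r^te_K(r,s)\big((K_s+C)\,|c_s-c_s^{(j)}|\big)(\xi_s)\,\dd s .
\]
Let $A_s=\int_0^s(K_v+C)(\xi_v)\dd v$, which is finite and non-decreasing for $s<\zeta$. Iterating the last inequality by means of the Markov property, and using $c^{(0)}=0$, we get for $j\ge1$
\begin{align*}
|c_0-c_0^{(j)}|(x)&\le\Pi_x\int_0^te^{Cs-A_s}\frac{A_s^{j-1}}{(j-1)!}\,|c_s(\xi_s)|\,\dd A_s\\
&\le e^{Ct}\,\Pi_x\int_0^t|c_s(\xi_s)|\,\dd\Gamma_j(A_s),
\end{align*}
where $\Gamma_j(z)=\int_0^ze^{-v}v^{j-1}\dd v/(j-1)!$. By Lemma \ref{fixed}, $|c|$ is at most the function \eqref{y} built from $g$ and $|H|$. Hence \eqref{fubini}, with $R=\Gamma_j(A)$, gives
\[
|c_0-c_0^{(j)}|(x)\le e^{Ct}\,\Pi_x\Big[\Gamma_j(A_t)g(\xi_t)+\int_0^t\Gamma_j(A_s)|H_s(\xi_s)|\,\dd s\Big].
\]
Only times before $\zeta$ contribute. Since $\Gamma_j\le1$ and $\Gamma_j(z)\to0$ for every finite $z$, dominated convergence finishes the proof.
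\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{conv} and monotone convergence show that
\[
w(x)\,\mathbf E_{0,x}(1-e^{-S})=u_0(x)-a_0(x).
\]
Almost surely no immigrant arrives exactly at one of the times $t_i$. So $\sum_i\la f_i,\Delta_{t_i}\ra+\la h,Z_t\ra$ is the sum of $\Phi_0(X^*)$ and the totals $S$ of the trees grown from the atoms of $Z_0$. By Campbell's formula for $Z_0$,
\begin{align*}
\mathbf E_\mu\big(e^{-\sum_i\la f_i,\Delta_{t_i}\ra-\la h,Z_t\ra}\big)
&=e^{-\la a_0,\mu\ra}\,e^{-\la u_0-a_0,\mu\ra}\\
&=\EE_\mu\big(e^{-\sum_i\la f_i,X_{t_i}\ra-\la w(1-e^{-h}),X_t\ra}\big).
\end{align*}
Take $h=0$. Since $\Delta_0=\mu$, the processes $\Delta$ and $X$ have the same finite-dimensional distributions. In particular $\Delta$ is Markov, with the transition function of $X$.

We may now replace $X$ by $\Delta$ on the right-hand side. As the $t_i$ and $f_i$ are arbitrary, this gives
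\[
\mathbf E_\mu\big(e^{-\la h,Z_t\ra}\,\big|\,\Delta_s,\,s\le t\big)=e^{-\la w(1-e^{-h}),\Delta_t\ra},
\]
which is the Laplace functional of the asserted Poisson random measure.
\end{proof}

\section{Global and local decompositions}\label{final}

We return to the extinction function $w$. It remains to check that the backbone motion exists.

\begin{lemma}\label{AB}
Assumption {\rm(A)} implies {\rm(B)}.
\end{lemma}

\begin{proof}
Let $w_n(x)=-\log\PP_{\delta_x}(X_n=0)$, so that $w_n\downarrow w$. Then $\PP_\nu(\cE)=\lim_n e^{-\la w_n,\nu\ra}$, and this limit is either $e^{-\la w,\nu\ra}$ or $0$. Under $\PP_{\delta_x}$, the variable $\PP_{X_t}(\cE)$ is the conditional probability of $\cE$ given the past. Taking its mean shows that $V_tw\le w$. By Blumenthal's zero--one law, it tends in probability to $e^{-w(x)}>0$ as $t\downarrow0$. Hence $\la w,X_t\ra\to w(x)$ in probability, and so $V_tw(x)\to w(x)$.

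Put $\chi=\psi(w)/w$ and $Q_tf(x)=\Pi_x[e_\chi(0,t)f(\xi_t)]$. The function $y_r=V_{t-r}(w\wedge n)$ satisfies \eqref{y} with $H=-\psi(y)$. Since $y\le w$, convexity gives $\chi y-\psi(y)\ge0$. Lemma \ref{FK} with $K=\chi$ therefore yields $Q_t(w\wedge n)\le y_0\le w$, and so $Q_tw\le w$.

Next, let $\tau$ be the exit time from a ball centred at $x$ whose closure lies in $E$. Apply the strong Markov property to \eqref{y} at $t\wedge\tau$, use $y\le w$, and let $n\to\infty$. For a constant $C$ that depends on the ball but not on $t$, we find
\begin{align*}
V_tw(x)&\le\Pi_x[w(\xi_t);t<\tau]+C\,\Pi_x(\tau\le t)+Ct\\
&\le e^{Ct}Q_tw(x)+C\,\Pi_x(\tau\le t)+Ct .
\end{align*}
Hence $Q_tw\to w$ as $t\downarrow0$.

In particular, $w$ is excessive for $\xi$ killed at rate $\chi+\sup|\alpha|\geq 0$, so it is right-continuous along paths. Together with $Q_tw\le w$, this makes $M_t=w(\xi_t)e_\chi(0,t)/w(\xi_0)$ a right-continuous supermartingale multiplicative functional with $M_0=1$. Any such functional of a right process defines a right process with $\Pi^w_x[Y;t<\zeta]=\Pi_x[YM_t;t<\zeta]$; see \cite[Section 62]{Sharpe}. By this formula, its paths are continuous before $\zeta$.
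\end{proof}

For an open set $D\subset\subset E$, let $\tau^D$ be the exit time from $D$, and $\cP^D$ the semi-group of $\xi$ killed at $\tau^D$. The process $X^D$ of \cite{KPR} is the $(\cP^D,\psi)$-superprocess. The process $\Delta^D$ is given by Definition \ref{dress}, with backbone particles and immigrating mass killed on leaving $D$. The two parts of the next result are Corollary 6.2 and Theorem 4.2 of \cite{KPR}, in the numbering of the arXiv version.

\begin{cor}\label{KPRcor}
Assume {\rm(A)}.
\begin{itemize}
\item[i)] For every $\mu\in\MF(E)$, the process $(\Delta,\mathbf P_\mu)$ is Markov and is equal in law to $(X,\PP_\mu)$.
\item[ii)] For every open $D\subset\subset E$ and $\mu\in\MF(D)$, the process $(\Delta^D,\mathbf P_\mu)$ is Markov and is equal in law to $(X^D,\PP_\mu)$.
\end{itemize}
In both cases the backbone is conditionally Poisson, as in Theorem \ref{main}.
\end{cor}

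\begin{proof}
Part i) is Theorem \ref{main} together with Lemma \ref{AB}. Replacing $Y$ by $Y\mathbf 1_{\{t<\tau^D\}}$ in \eqref{cm} shows that (B) also holds on $D$ for the killed motions. So part ii) is Theorem \ref{main} with $D$ in place of $E$.
\end{proof}

In \cite{KPR}, the law $\PP^*_\mu$ is described both as that of the $(\cP,\psi^*)$-superprocess and, when $\la w,\mu\ra<\infty$, as $\PP_\mu(\,\cdot\,|\,\cE)$. The second description rests on the identity
\begin{equation}\label{ext}
\PP_\nu(\cE)=e^{-\la w,\nu\ra},\qquad\nu\in\MF(E),
\end{equation}
which is used throughout that paper. It amounts to $\la w_n,\nu\ra\to\la w,\nu\ra$, and holds for instance if some $w_n$ is bounded. We have not needed \eqref{ext}, and we do not claim that it follows from (A). Given \eqref{ext}, the second description is a consequence of the decomposition.

\begin{cor}
Assume {\rm(A)} and \eqref{ext}. If $\la w,\mu\ra<\infty$, then $\PP^*_\mu=\PP_\mu(\,\cdot\,|\,\cE)$.
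\end{cor}

\begin{proof}
Let $B$ be a measurable set of paths on $[0,t]$. The Markov property, \eqref{ext} and Theorem \ref{main} give
\[
\PP_\mu(X\in B,\ \cE)=\EE_\mu\big(e^{-\la w,X_t\ra};X\in B\big)=\mathbf P_\mu(\Delta\in B,\ Z_t=0).
\]
In particular $\mathbf P_\mu(Z_t=0)=e^{-\la w,\mu\ra}=\mathbf P_\mu(Z_0=0)$. Since $Z_0=0$ implies $Z_t=0$, these two events agree almost surely. On $\{Z_0=0\}$ we have $\Delta=X^*$, and $X^*$ is independent of $Z_0$. So the right-hand side equals $\PP_\mu(\cE)\,\PP^*_\mu(B)$.
\end{proof}

For the local processes, the corresponding identification is the familiar subtraction, also made in \cite{KPR}. Let $\widetilde X^D$ be the superprocess in which mass is frozen on leaving $D$, and $\widetilde V$ its exponent. By \eqref{ext} and the Markov property of exit measures \cite{Dyn}, the conditional probability of $\cE$ given $(\widetilde X^D_s:s\le t)$ is $e^{-\la w,\widetilde X^D_t\ra}$. Hence $\widetilde V_tw=w$, and given $\cE$ the process $\widetilde X^D$ is Markov with exponent $\widetilde V_t(f+w)-w$. As $w$ is bounded on $\overline D$, we may subtract the equation for $\widetilde V_tw$ from that for $\widetilde V_t(f+w)$. For $f$ vanishing outside $D$, the result is \eqref{mild} for the pair $(\cP^D,\psi^*)$.

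\begin{thebibliography}{99}

\bibitem{BKM} J. Berestycki, A.E. Kyprianou and A. Murillo-Salas. The prolific backbone for supercritical superprocesses. {\it Stochastic Process. Appl.} {\bf 121} (2011), 1315--1331.

\bibitem{CRY} Z.-Q. Chen, Y.-X. Ren and T. Yang. Skeleton decomposition and law of large numbers for supercritical superprocesses. {\it Acta Appl. Math.} {\bf 159} (2019). arXiv:1709.00847.

\bibitem{DW} T. Duquesne and M. Winkel. Growth of L\'evy trees. {\it Probab. Theory Related Fields} {\bf 139} (2007), 313--371.

\bibitem{Dyn} E.B. Dynkin. Superprocesses and partial differential equations. {\it Ann. Probab.} {\bf 21} (1993), 1185--1262.

\bibitem{DK} E.B. Dynkin and S.E. Kuznetsov. $\mathbb N$-measures for branching exit Markov systems and their applications to differential equations. {\it Probab. Theory Related Fields} {\bf 130} (2004), 135--150.

\bibitem{EKW} M. Eckhoff, A.E. Kyprianou and M. Winkel. Spines, skeletons and the strong law of large numbers for superdiffusions. {\it Ann. Probab.} {\bf 43} (2015). arXiv:1309.6196.

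\bibitem{EP} J. Engl\"ander and R.G. Pinsky. On the construction and support properties of measure-valued diffusions on $D\subseteq\mathbb R^d$ with spatially dependent branching. {\it Ann. Probab.} {\bf 27} (1999), 684--730.

\bibitem{EO} S.N. Evans and N. O'Connell. Weighted occupation time for branching particle systems and a representation for the supercritical superprocess. {\it Canad. Math. Bull.} {\bf 37} (1994), 187--196.

\bibitem{FFK} D. Fekete, J. Fontbona and A.E. Kyprianou. Skeletal stochastic differential equations for superprocesses. {\it J. Appl. Probab.} {\bf 57} (2020). arXiv:1904.05966.

\bibitem{Fitz} P.J. Fitzsimmons. Construction and regularity of measure-valued Markov branching processes. {\it Israel J. Math.} {\bf 64} (1988), 337--361.

\bibitem{FS} K. Fleischmann and J.M. Swart. Trimmed trees and embedded particle systems. {\it Ann. Probab.} {\bf 32} (2004). arXiv:math/0410113.

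\bibitem{FH} C. Foucart and O. H\'enard. Decompositions of CSBPs via Poissonian intertwining. arXiv:2503.12103 (2025).

\bibitem{INW} N. Ikeda, M. Nagasawa and S. Watanabe. Branching Markov processes I--III. {\it J. Math. Kyoto Univ.} {\bf 8} (1968) and {\bf 9} (1969).

\bibitem{KPR} A.E. Kyprianou, J.-L. P\'erez and Y.-X. Ren. The backbone decomposition for spatially dependent supercritical superprocesses. {\it S\'eminaire de Probabilit\'es XLVI}, Springer, 2014. arXiv:1304.2019.

\bibitem{Li} Z. Li. {\it Measure-Valued Branching Markov Processes}. Springer, 2011.

\bibitem{SV} T.S. Salisbury and J. Verzani. On the conditioned exit measures of super Brownian motion. {\it Probab. Theory Related Fields} {\bf 115} (1999), 237--285.

\bibitem{Sat} D.H. Sattinger. Monotone methods in nonlinear elliptic and parabolic boundary value problems. {\it Indiana Univ. Math. J.} {\bf 21} (1972), 979--1000.

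\bibitem{Sharpe} M. Sharpe. {\it General Theory of Markov Processes}. Academic Press, 1988.

\end{thebibliography}
\end{document}
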